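\documentclass{article}
\usepackage[top=3.5cm,bottom=3.8cm,left=3.3cm,right=3.3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\muN}{\mu^{\otimes N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumptions}
\theoremstyle{definition}\newtheorem{remark}{Remark}[section]

\title{Poisson statistics for Gibbs measures at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

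\begin{abstract}\noindent
We study $N$ particles on the $d$--dimensional torus, interacting through a bounded kernel whose Fourier coefficients are non--negative, radial and non--increasing. We show that one number, the fraction $\chi$ of Fourier modes frozen by the interaction, controls the Gibbs measure at all temperatures, including zero. If $\chi$ is small, the gas coincides with independent points up to a small fraction of the particles, and its free energy is given by the random phase approximation. Under a mild decay condition, the local statistics are Poisson if and only if $\chi\to0$. For a Gaussian kernel, this means $\log_+\beta=o(N^{2/d})$. We give applications to the Gaussian core model and to the ensemble of stealthy ground states.
\end{abstract}

\section{Introduction}

Our starting point is a theorem of Lambert \cite{Lam}, which extends the results of \cite{BP,NT} on $\beta$--ensembles: for a gas of $N$ particles with a general two--body interaction, the local statistics are Poisson as long as $\beta N$ has a finite limit. How far can such a gas be cooled before it stops looking like independent particles? Padilla-Garza, Peilen and Thoma \cite{PPT1} reached $\beta=o(N^{-1/2})$ for bounded positive--definite kernels, and they suggest that the optimal range is $\beta\to0$. For the Coulomb kernel, we refer to \cite{PPT2} for intermediate temperatures and to \cite{BL} for the planar gas at small fixed $\beta$. All these results need the temperature to be high.

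In this article, we answer the question for a large class of kernels on the torus. It turns out that the temperature need not be high. What matters is the \emph{number} of collective modes constrained by the interaction, and not how strongly they are constrained. For smooth kernels, the Poisson regime therefore reaches very low temperatures. For band--limited kernels, it includes the ground states. There, the Gibbs measure is singular with respect to the law of independent particles, so that no expansion in $\beta$ and no bound on the relative entropy is available.

\subsection{Model}

Let $\T^d=\R^d/\Z^d$ with $d\ge1$. We consider the Gibbs measure $\P_N$ on $(\T^d)^N$ with density proportional to
\[
\exp\Big(-\beta\sum_{i<j}g(x_i-x_j)-\sum_jV(x_j)\Big),\qquad g(x)=\sum_{k\in\Z^d\setminus\{0\}}G(|k|)e^{2\pi ik\cdot x}.
\]

\begin{assumption}\label{ass}
\emph{1)} The function $G:(0,\infty)\to[0,\infty)$ is non--increasing and $\sum_{k\ne0}G(|k|)<\infty$.

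\emph{2)} $V=-\log\mu-\beta N\,g*\mu$, where $\mu$ is a positive $C^1$ probability density on $\T^d$.

\noindent Both $\beta>0$ and $G$ may depend on $N$ in an arbitrary way.
\end{assumption}

The condition 2) says that $\mu$ is the equilibrium density, that is, the solution of the self--consistent equation of \cite{Lam}. For $\mu=1$, there is no external potential. Set
\[
\gamma(r)=\beta NG(r),\qquad \rho_k(\x)=\sum_{j=1}^Ne^{-2\pi ik\cdot x_j}-N\widehat\mu(k).
\]
By completing the square,
\begin{equation}\label{H}
\P_N[\d\x]=\frac{e^{-H(\x)}}{Z_N}\muN(\d\x),\qquad H=\frac1{2N}\sum_{k\ne0}\gamma(|k|)\,|\rho_k|^2 .
\end{equation}
For independent particles $|\rho_k|^2$ is of order $N$, so the mode $k$ is \emph{frozen} when $\gamma(|k|)\ge1$. We define
\[
\chi=\frac1N\sum_{k\neq0}\min\big(1,\gamma(|k|)\big),\qquad F_K=\frac12\sum_{0<|k|\le K}\log\big(1+\gamma(|k|)\big).
\]
If the $\rho_k$ were independent Gaussian variables of variance $N$, then $-\log Z_N$ would be equal to $F_\infty$. This is the \emph{random phase}, or Debye--H\"uckel, approximation.

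\paragraph{Notation.} Unless stated otherwise, $C$ and $c$ are positive constants which depend only on $d$ and $\|\log\mu\|_{C^1}$. In particular, they do not depend on $N$, $\beta$ or $G$. The Hamming distance is $\mathrm{D}(\x,\y)=\#\{j:x_j\ne y_j\}$.

\subsection{Comparison with independent particles}

Our main result is a non--asymptotic estimate in which the temperature enters only through $\chi$.

\begin{theorem}\label{thm:main}
Under the Assumptions~\ref{ass}, if $\chi\le c$, then:
\begin{enumerate}
\item[\rm (i)] $|\log Z_N+F_\infty|\le CN\chi^{1/(d+2)}$;
\item[\rm (ii)] there is a coupling of $\x\sim\P_N$ and $\y\sim\muN$ such that $\E\,\mathrm{D}(\x,\y)\le CN\chi^{1/(2d+4)}$.
\end{enumerate}
\end{theorem}

Note that $F_\infty/N$ can be arbitrarily large for a given $\chi$. One might expect that positive--definiteness is enough for such a result, since it makes the mean field energy convex. This is not so. Without monotonicity, the fluctuations can drive the gas to leave part of the space empty.

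\begin{proposition}\label{prop:counter}
There is a sequence of positive--definite trigonometric polynomials $g$ on $\T^2$ and of temperatures, with $\mu=1$ and $o(N)$ non--zero Fourier coefficients, such that every coupling of $\P_N$ and $\muN$ satisfies $\E\,\mathrm D(\x,\y)\ge N/100$.
\end{proposition}

\subsection{Local fluctuations}

For $E\in\T^d$, the \emph{local point process} on $\R^d$ is
\[
\Xi_N^E=\sum_{j=1}^N\sum_{p\in\Z^d}\boldsymbol\delta_{N^{1/d}(x_j+p-E)} .
\]
Let $\Pi_\lambda$ be a Poisson point process on $\R^d$ with constant intensity $\lambda$.

\begin{corollary}\label{cor:local}
Under the Assumptions~\ref{ass}, for any bounded Borel set $A\subset\R^d$,
\[
\int_{\T^d}\d_{\rm TV}\big(\Xi_N^E|_A,\Pi_{\mu(E)}|_A\big)\,\d E\le C_A\big(\chi^{1/(2d+4)}+N^{-1/d}\big).
\]
If $\mu=1$, the integrand does not depend on $E$.
\end{corollary}

The condition $\chi\to0$ is also necessary, so it gives the exact extent of the Poisson regime.

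\begin{theorem}\label{thm:iff}
Suppose that the Assumptions~\ref{ass} hold with $\mu=1$. Suppose also that $r^{d+a}G(r)$ is non--increasing on $[r_N,\infty)$, for a fixed $a>0$ and some $r_N=o(N^{1/d})$. As $N\to\infty$, the following are equivalent:
\begin{enumerate}
\item[\rm (a)] $\Xi_N^0$ converges in distribution to $\Pi_1$;
\item[\rm (b)] $\chi\to0$;
\item[\rm (c)] $\beta NG(\epsilon N^{1/d})\to0$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

For instance, the Poisson regime is exactly $\beta=o(N^{a/d})$ if $G(r)=r^{-d-a}$, and it is exactly $\log_+\beta=o(N^{2/d})$ if $G(r)=e^{-r^2}$. Since $G$ may depend on $N$, our results also apply in the thermodynamic limit. Here are two examples.

\paragraph{The Gaussian core model.} This is the gas with pair potential $e^{-|x|^2}$ introduced by Stillinger \cite{Sti}. At high density $\varrho$, it is predicted to be a weakly correlated fluid for which the random phase approximation becomes exact \cite{LLWL,LBH}, and to freeze only when $\log\beta$ is of order $\varrho^{2/d}$ (see \cite{Sti,IM} for $d=3$). In a periodic box of side $L=(N/\varrho)^{1/d}$, we have $\gamma(r)=\pi^{d/2}\beta\varrho\,e^{-\pi^2r^2/L^2}$. Comparing the sum which defines $\chi$ with an integral, and taking $r_N$ of order $L$ in Theorem~\ref{thm:iff}, we obtain the following.

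\begin{corollary}[Gaussian core model]
Uniformly in the volume, Theorem~\ref{thm:main} and Corollary~\ref{cor:local} hold with $\chi\le C\varrho^{-1}\log^{d/2}(2+\beta\varrho)$. If $N\to\infty$ and $\varrho\to\infty$, the local process converges to $\Pi_1$ if and only if $\log_+\beta=o(\varrho^{2/d})$.
\end{corollary}

\paragraph{Stealthy ground states.} Let $\mu=1$ and suppose that $G$ is positive on $(0,K]$ and vanishes elsewhere. Let $n=\#\{k:0<|k|\le K\}$. The configurations with $H=0$, for which all these $n$ modes vanish, are called \emph{stealthy}. Torquato, Zhang and Stillinger \cite{TZS} study the limit of $\P_N$ as $\beta\to\infty$. Their theory rests on two premises for small $n/N$: the ensemble is close to the ideal gas, and each constraint removes exactly one degree of freedom. Stealthy configurations have been studied mathematically, for instance in \cite{Suto,GL,Bj,Mar}, but we know of no published proof of these premises.

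\begin{corollary}[Stealthy ground states]\label{cor:stealthy}
If $n\le cN$, then $\log Z_N=-\frac n2\log\beta+O(1)$ as $\beta\to\infty$ with $N$ fixed. Every weak limit point of $\P_N$ as $\beta\to\infty$ is carried by the stealthy configurations, and it satisfies Theorem~\ref{thm:main}{\rm(ii)} and Corollary~\ref{cor:local} with $\chi=n/N$.
\end{corollary}

The exact law $\frac n2\log\beta$ has to break down at some point. If $N=L^d$ and $K<L$, the cubic lattice is stealthy, so that $Z_N\ge c_{N,G}\,\beta^{-dN/2}$ for $\beta\ge1$. For $d\le5$, the unit ball has volume larger than $d$, and $n>dN$ when $L$ is large and $K$ is close to $L$.

\paragraph{Method and scope.}
The proof of Theorem~\ref{thm:main} amounts to a local limit theorem for the frozen modes, in a dimension proportional to $N$. The upper bound uses the sine--Gordon representation, in the spirit of the Fourier approach to designs in \cite{KLP}. It has two ingredients. First, the interaction forbids large holes, as was observed for stealthy configurations in \cite{ZST,GL}. Second, a trigonometric polynomial has bounded local growth on most of each of its superlevel sets. This is a level--by--level version of estimates of Donnelly--Fefferman \cite{DF} and Kovrijkine \cite{Kov}, and it is what makes our bounds uniform in $\beta$. The lower bound is a volume version of the degree argument of Bondarenko, Radchenko and Viazovska \cite{BRV}.

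We do not prove that the local process has a unique limit when $\chi$ is small but fixed, and we do not treat other manifolds. The exponents in Theorem~\ref{thm:main} are not meant to be optimal. Singular kernels are discussed in Remark~\ref{rk:singular}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Estimates for the partition function}\label{sect:deduce}

The theorem follows from two estimates, which are proved in Sections~\ref{sect:upper} and~\ref{sect:lower}.

\begin{proposition}[Upper bound]\label{prop:upper}
Let $K\ge1$ satisfy $\gamma(K)\ge1$ and $K^d\le cN$. For any measurable function $f$ such that $|f(\x)-f(\y)|\le\mathrm D(\x,\y)$,
\[
\int e^{f-H/2}\,\d\muN\le\exp\big(-F_K+CK^d\log(N/K^d)\big)\int e^f\,\d\muN .
\]
\end{proposition}

Let $\gamma_+(R)=\max\{\gamma(|k|):k\in\Z^d,\,|k|>R\}$ and $\theta(t)=\max(t,t^d)$.

\begin{proposition}[Lower bound]\label{prop:lower}
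Let $K\ge1$, $m\in\{1,\dots,N\}$ and $\delta=(m/N)^{1/d}$. If $K\delta\le c$, then
\[
-\log Z_N\le F_K+CN\Big(\frac{\log 2m}{m}+K\delta+\sum_{j\ge0}\gamma_+(2^jK)\,\theta(2^jK\delta)\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\epsilon=\chi^{1/(d+2)}$. We claim that for every $f$ as in Proposition~\ref{prop:upper},
\begin{equation}\label{two}
Z_N\ge e^{-F_\infty-CN\epsilon}\qquad\text{and}\qquad\int e^{f-H}\d\muN\le e^{-F_\infty+CN\epsilon}\int e^f\d\muN .
\end{equation}
If $\gamma(1)<1$, then $F_\infty\le N\chi/2$, and $Z_N\ge e^{-N\chi/2}$ by Jensen's inequality. As $H\ge0$, this gives \eqref{two}.

Otherwise, let $K=\max\{|k|:\gamma(|k|)\ge1\}$. Then $K^d\le CN\chi$ and $0\le F_\infty-F_K\le N\chi/2$, so the second bound in \eqref{two} follows from Proposition~\ref{prop:upper}. For the first one, we apply Proposition~\ref{prop:lower} with $m=\lceil\chi^{-1/(d+1)}\rceil$. This is at most $N$, because $N\chi\ge1$. Let $\eta=(m\chi)^{1/d}\le C\chi^{1/(d+1)}$, so that $K\delta\le C\eta$. For $R=2^jK$, we have $\gamma_+(R)\le1$ and, by monotonicity,
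\[
\gamma_+(R)R^d\le C\sum_{R/2<|k|\le R}\min\big(1,\gamma(|k|)\big).
\]
By treating separately the terms with $R\delta\le\eta$ and $R\delta>\eta$, we obtain
\[
\sum_R\gamma_+(R)\theta(R\delta)\le2\eta+C\eta^{1-d}\delta^dN\chi\le C\eta .
\]
This proves \eqref{two}, and (i) is the case $f=0$.

Suppose now that $\int f\d\muN=0$ and let $s=\sqrt\epsilon$. By Jensen's inequality, \eqref{two} and the bounded differences inequality,
\[
s\,\E_Nf\le\log\E_Ne^{sf}\le CN\epsilon+\log\int e^{sf}\d\muN\le CN\epsilon+Ns^2/8 .
\]
Thus $\E_Nf\le CN\sqrt\epsilon$. The metric $\mathrm D$ is lower semicontinuous, so (ii) follows from the Kantorovich--Rubinstein duality \cite[Theorem 1.14]{Vil}.
\end{proof}

\subsection{Estimates for oscillatory integrals}

A function $\Theta:\R\to[0,\infty)$ is called \emph{admissible} if it is non--decreasing, $1$--Lipschitz and zero on $(-\infty,0]$. For an integer $M\ge1$, we divide $\T^d$ into $M^d$ cubes of side $1/M$, called the \emph{$M$--cells}. For such a cell $Q$, let
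\[
I_Q(\phi)=\Big|M^d\int_Qe^{i\phi(x)}\,\d x\Big| .
\]

\begin{lemma}\label{lem:osc}
Let $B\ge1$. There are constants $c_1\in(0,1)$ and $C$, depending only on $d$ and $B$, such that the following holds. Let $K\ge M$, $a\in\{1,\dots,d\}$ and let $\Theta$ be admissible. Let $\phi=\phi^{\le}+\phi^>$ be a sum of real trigonometric polynomials, where $\phi^\le$ has frequencies $|k|\le BM$, and set $u=\log|\partial_a\phi^\le/K|$. Then there is a set $\mathcal G\subset\T^d$ such that
\begin{equation}\label{good}
\int_{\mathcal G}\Theta(u)\ge\frac34\int_{\T^d}\Theta(u)-\frac14
\end{equation}
and, for every $M$--cell $Q$ and every $x\in Q\cap\mathcal G$,
\begin{equation}\label{vdc}
I_Q(\phi)\le Ce^{-c_1u(x)}\big(1+\sqrt{b_Q}\big),\qquad b_Q=M^{d-2}\int_Q|\nabla\phi^>|^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: local growth.} Let $p=\partial_a\phi^\le/K$ and $\Omega=2\pi BM$. Fix $R=384\pi Bd^{3/2}$ and let $D=D(R)$ be as in Lemma~\ref{lem:1d}. For a unit vector $e$, let $\mathcal E_e$ be the set of $x$ such that $|p(x+ze)|>D|p(x)|$ for some complex $z$ with $|z|\le R/\Omega$. If $e$ is a rational direction, we apply Lemma~\ref{lem:1d} on each closed line parallel to $e$ and we obtain
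\[
\int_{\mathcal E_e}\Theta(u)\le\frac18\int_{\T^d}\big(1+\Theta(u)\big).
\]
By Fatou's lemma, this holds for every $e$. Let $\mathcal G$ be the set of points $x$ with $p(x)\neq0$ which lie outside $\mathcal E_e$ for at least half of the directions $e$. Then \eqref{good} follows from Markov's inequality.

Fix $x\in\mathcal G$ and expand $p(x+\zeta)=\sum_jP_j(\zeta)$ into homogeneous polynomials. By Cauchy's estimate and homogeneity, $|P_j|\le D|p(x)|(\Omega/R)^j$ on a subset of the real unit ball of relative measure at least $1/2$. By the Remez inequality of Brudnyi and Ganzburg \cite{BG}, the same bound holds on the whole ball up to a factor $(8d)^j$. For real vectors $\xi,\xi'$, the top Fourier coefficient of $t\mapsto P_j(\xi\cos t+\xi'\sin t)$ is $2^{-j}P_j(\xi-i\xi')$. Hence $|P_j(\zeta)|\le D|p(x)|(16d\,\Omega|\zeta|/R)^j$ for all $\zeta\in\mathbb C^d$. By our choice of $R$,
\begin{equation}\label{doubling}
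|p(x+\zeta)|\le2D|p(x)|\qquad\text{for }\zeta\in\mathbb C^d,\ |\zeta|\le6\sqrt d/M .
\end{equation}

\emph{Step 2: integration by parts.} Rescale the cell $Q\ni x$ to the unit cube. In the new variables, the derivative of $\phi^\le$ in the direction $a$ is $q=(K/M)p$. Let $\alpha=|q(x)|\ge e^{u(x)}$. We may assume that $\alpha\ge1$, since \eqref{vdc} is trivial otherwise. By \eqref{doubling}, $|\nabla q|\le C\alpha$ on the cube.

We recall Cartan's lemma \cite[Chapter I, Theorem 11]{Lev}. If $h$ is holomorphic and $|h|\le\mathcal M$ in $\{|z|\le2er\}$, with $h(0)=1$, then $\log|h|\ge-(2+\log\frac{3e}{2\eta})\log\mathcal M$ in $\{|z|\le r\}$, outside discs whose radii add up to at most $4\eta r$. We apply it to $q/q(x)$ on each ray from $x$ and integrate in polar coordinates. This shows that the set $\{|q|\le2\alpha t\}$ has measure at most $Ct^c$ in the cube, for all $t\in(0,1]$.

Let $\kappa$ be a smooth function which is $0$ on $[-1,1]$ and $1$ outside $[-2,2]$. Inserting the cutoff $\kappa(q/\alpha t)$ changes the integral of $e^{i\phi}$ by at most $Ct^c$. Then we write $e^{i\phi^\le}=\partial_a(e^{i\phi^\le})/iq$ and integrate by parts, with $e^{i\phi^>}$ as part of the amplitude. We obtain
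\[
I_Q(\phi)\le C\Big(t^c+\frac1{\alpha t^2}+\frac{1+\sqrt{b_Q}}{\alpha t}\Big).
\]
The choice $t=\alpha^{-1/3}$ gives \eqref{vdc}.
\end{proof}

\subsection{Proof of the upper bound}\label{sect:upper}

We select $O(K^d)$ particles which are evenly spread at every dyadic scale, and we integrate over their positions with the other particles held fixed. Cells in which the selection fails are paid for by the energy.

\paragraph{Parameters.} Fix a real Schwartz function $\varphi$ on $\R^d$ such that $\widehat\varphi$ has compact support, $\varphi(x)\le0$ for $|x|\ge1/2$, and $\inf\mu\int\varphi_+>\sup\mu\int\varphi_-$. One can take $(\frac14-|x|^2)\varphi_0(Rx)^2$, with $\varphi_0$ band--limited and $R$ large. Let $B$ be an even integer such that $\widehat\varphi$ is supported in $\{|\xi|\le B/2\}$. Let $c_1$ be as in Lemma~\ref{lem:osc} and set $J=\lceil3d(4B)^d/c_1\rceil$. Throughout, $K^d/N$ is small in terms of these constants.

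Let $M_*$ be the smallest power of two, possibly $1$, such that $BM_*>K$. Note that $M_*\le K$. The letter $M$ ranges over $\{1,2,4,\dots,M_*\}$. We set $\ell_{M_*}=0$ and
\[
\ell_M=\log\big(\sqrt{\gamma(BM)}\,K/M\big)\qquad\text{for }M<M_* .
\]
For $M<M_*$, we have $BM\le K$ and so $\gamma(BM)\ge1$. Thus $\ell_M$ is non--negative and non--increasing in $M$. Let $t_M=\ell_M/c_1$, $t_{1/2}=\infty$ and
\[
\Theta_M(u)=\min\big((u-t_M)_+,\ t_{M/2}-t_M\big).
\]
These functions are admissible, and
\begin{equation}\label{telescope}
\sum_{M'\ge M}\Theta_{M'}(u)=\min(u_+,t_{M/2}).
\end{equation}

\paragraph{Step 1: the cost of holes.} An $M$--cell is a \emph{hole} if it contains fewer than $3J(M_*/M)^d$ particles, and it is \emph{full} otherwise. Let $h_M$ be the number of holes at scale $M$. The only $1$--cell is full. We claim that
\begin{equation}\label{holes}
H/4\ge J\sum_{M\ge2}h_M\,\ell_{M/2}.
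\end{equation}
Let $M\ge2$. For the center $y$ of an $M$--cell, let $\varphi_y(x)=\sum_{p\in\Z^d}\varphi(M(x-y+p))$ and
\[
X(y)=\sum_j\varphi_y(x_j)-N\int\varphi_y\,\d\mu .
\]
We have $\varphi_y\le C$ on the cell, $\varphi_y\le0$ elsewhere, and $\int\varphi_y\d\mu\ge cM^{-d}$. Hence $X(y)\le-cNM^{-d}$ if the cell is a hole. The Fourier coefficients of $\varphi_y$ are bounded by $CM^{-d}$ and vanish for $|k|>BM/2$. Each class modulo $M\Z^d$ contains a bounded number of these frequencies, so the discrete Parseval identity gives
\[
\sum_yX(y)^2\le CM^{-d}\sum_{0<|k|\le BM/2}|\rho_k|^2 .
\]
By the monotonicity of $\gamma$, it follows that $H\ge c\,\gamma(BM/2)NM^{-d}h_M$. We sum these inequalities with the weights $(M/M_*)^{1/2}$, whose sum is at most $4$:
\[
H\ge c\,\frac N{K^d}\sum_{M\ge2}\gamma(BM/2)\,(K/M)^{1/2}\,h_M .
\]
Since $\ell_{M/2}\le C\gamma(BM/2)(K/M)^{1/2}$, this proves \eqref{holes}.

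\paragraph{Step 2: selection of particles.} Going from fine to coarse scales, we select $J$ new particles in every full cell. This is possible, because the finer scales use at most $2J(M_*/M)^d$ particles of a given $M$--cell. At most $2JK^d$ particles are selected.

We take a union bound over the set $\mathcal F$ of full cells of all scales, for which there are at most $2^{2K^d}$ choices, and over the labels of the selected particles. Each particle selected at scale $M$ contributes a factor $N$ for its label. It contributes a factor $CM^{-d}$ when we bound $\mu$ on its cell by the uniform distribution on that cell. The product of all these factors is at most $\exp(CK^d\log(N/K^d))$. Moreover, $e^{f(\x)}$ is at most $e^{2JK^d}$ times the $\mu$--average of $e^f$ over the selected coordinates, which depends only on the other particles.

We split $e^{-H/2}=e^{-H/4}e^{-H/4}$ and bound the first factor by \eqref{holes}. For the second factor, let $\phi$ be the stationary real Gaussian field with frequencies $0<|k|\le K$ and $\E|\widehat\phi(k)|^2=\gamma(|k|)/4N$. Then
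\[
e^{-H/4}\le\E\exp\Big(i\sum_j\phi(x_j)-iN\int\phi\,\d\mu\Big).
\]
If the selected particles are uniform in their cells, the average of the right-hand side is at most $\E\prod_{Q\in\mathcal F}I_Q(\phi)^J$, wherever the other particles are. So it suffices to show that for every $\mathcal F$ which contains the $1$--cell,
\begin{equation}\label{goal}
\E\prod_{Q\in\mathcal F}I_Q(\phi)^J\le\exp\Big(-F_K+CK^d\log(N/K^d)+J\sum_{M\ge2}h_M\ell_{M/2}\Big).
\end{equation}

\paragraph{Step 3: a pointwise bound.} Let $\psi_a=\partial_a\phi/K$. At scale $M$, we split $\phi=\phi^\le+\phi^>$ at the frequency $BM$, so that $\phi^>=0$ for $M=M_*$. Let
\[
\mathcal R_M=M^{d-2}e^{-2\ell_M}\|\nabla\phi^>\|_2^2 .
\]
We apply Lemma~\ref{lem:osc} with $\Theta=\Theta_M$. Since $I_Q\le1$ and $\log(1+\sqrt b)\le\ell_M+1+be^{-2\ell_M}$, the estimate \eqref{vdc} implies that for every $x\in Q$,
\[
-\log I_Q(\phi)\ge c_1\1_{\mathcal G}(x)\,\Theta_M(u(x))-C-b_Qe^{-2\ell_M}.
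\]
We average over $x\in Q$ and sum over the full $M$--cells. For $M\ge2$, we have $c_1\Theta_M\le\ell_{M/2}$, so the holes account for a loss of at most $h_M\ell_{M/2}$. For $M=1$ there is no loss. Moreover, $\Theta_M(\log t)$ is a $1$--Lipschitz function of $\log\max(t,e^{t_M})$, so that
\[
\Theta_M(\log|\psi_a|)\le\Theta_M(u)+1+M^{-2}e^{-2\ell_M}|\nabla\phi^>|^2 .
\]
Together with \eqref{good}, this gives for every $a$,
\[
-\sum_{\text{full }M\text{--cells}}\log I_Q(\phi)\ge\frac{3c_1}4M^d\int\Theta_M(\log|\psi_a|)-h_M\ell_{M/2}-CM^d-C\mathcal R_M .
\]
Let $\Gamma_M\subset\T^d$ be the cubic grid with $4BM$ points per side. These grids are nested. By averaging over $a$, summing over $M$ and using the definition of $J$, we obtain
\begin{equation}\label{pointwise}
\prod_{Q\in\mathcal F}I_Q(\phi)^J\le\exp\Big(CK^d+J\sum_{M\ge2}h_M\ell_{M/2}+C\sum_M\mathcal R_M-\Psi(\phi)\Big),
\end{equation}
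where
\[
\Psi(\phi)=2\sum_M|\Gamma_M|\sum_a\int_{\T^d}\Theta_M(\log|\psi_a|).
\]
By the definition of $\ell_M$ and the monotonicity of $\gamma$,
\[
C\sum_M\mathcal R_M\le CK^d\sum_k\frac{|\widehat\phi(k)|^2}{\gamma(|k|)}\le N\sum_k\frac{|\widehat\phi(k)|^2}{\gamma(|k|)} .
\]
The density of $\phi$ is proportional to $\exp(-2N\sum_k|\widehat\phi(k)|^2/\gamma(|k|))$. So we can absorb this term by doubling the variance of $\phi$, at the price of a factor $e^{CK^d}$. From now on $\E|\widehat\phi(k)|^2=\gamma(|k|)/2N$, and it remains to bound $\E e^{-\Psi(\phi)}$.

\paragraph{Step 4: the Gaussian integral.} For $y\in\Gamma_{M_*}$, let $M(y)$ be the smallest $M$ such that $y\in\Gamma_M$, and let $T_y=t_{M(y)/2}$. By \eqref{telescope}, $\Psi(\phi)$ is the average, over all translates of $\phi$, of $2\sum_{y,a}\min(\log_+|\psi_a(y)|,T_y)$. By Jensen's inequality and stationarity,
\[
\E e^{-\Psi(\phi)}\le\E\prod_{y\in\Gamma_{M_*}}\prod_{a=1}^de^{-2\min(\log_+|\psi_a(y)|,\,T_y)} .
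\]
We expand this product by means of the inequality
\begin{equation}\label{mixture}
e^{-2\min(\log_+|s|,T)}\le e^{-2T}+C\sum_{t=0}^\infty e^{-2t}\exp\big(-\tfrac12e^{-2t}s^2\big),\qquad s\in\R .
\end{equation}
Each term of the expansion is a coefficient times $\E\exp(-\frac12\sum w_{y,a}\psi_a(y)^2)$, with \emph{precisions} $w_{y,a}\in\{0\}\cup\{e^{-2t}:t\ge0\}$.

We raise the precisions to $1$, one at a time and in order of increasing $M(y)$. Raising $w_{y,a}$ divides the expectation by
\[
\Big(\frac{1+\sigma^2}{1+w_{y,a}\sigma^2}\Big)^{1/2}.
\]
Here $\sigma^2$ is the conditional variance of $\psi_a(y)$ given noisy observations of the other variables, where the noises are independent Gaussians with the current precisions. If $w_{y,a}=e^{-2t}$, this factor is at most $e^t$.

If $w_{y,a}=0$, then $T_y<\infty$ and $M=M(y)\ge2$. At that stage, $\psi_a$ is observed on $\Gamma_{M/2}$ with unit precision. We estimate $\psi_a(y)$ from these observations by using the Dirichlet kernel of the box $\{|k|_\infty\le BM/2\}$. This estimator reproduces the frequencies $|k|\le BM/2$, its response to any other frequency has modulus at most $1$, and the noise contributes a variance at most $1$. Therefore,
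\[
\sigma^2\le1+C\sum_{BM/2<|k|\le K}\frac{\gamma(|k|)}N\le1+C\gamma(BM/2)\le Ce^{2T_y},
\]
and the factor is at most $Ce^{T_y}$.

In both cases, the coefficient in \eqref{mixture} compensates this factor, and the sum over $t$ converges. If $\Sigma$ denotes the covariance matrix of the vector $(\psi_a(y))_{y,a}$, we conclude that
\[
\E e^{-\Psi(\phi)}\le e^{CK^d}\det(1+\Sigma)^{-1/2}.
\]
The grid $\Gamma_{M_*}$ has more than $2K$ points per side. So the non--zero eigenvalues of $\Sigma$ are the numbers $2\pi^2|\Gamma_{M_*}|\,|k|^2\gamma(|k|)/(K^2N)$ for $0<|k|\le K$, and
\[
\det(1+\Sigma)\ge e^{2F_K}\prod_{0<|k|\le K}\frac{K^d}N\frac{|k|^2}{K^2}\ge\exp\big(2F_K-CK^d\log(N/K^d)\big).
\]
With \eqref{pointwise}, this proves \eqref{goal} and Proposition~\ref{prop:upper}.\qed

\subsection{Proof of the lower bound}\label{sect:lower}

We start from evenly spread configurations and move them by a small random vector field.

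\paragraph{Step 1: evenly spread configurations.} We partition the unit cube into boxes as follows. As long as a box has $\mu$--mass $p/N$ with $p\ge2m$, we cut its longest side so as to get the masses $\lfloor p/2\rfloor/N$ and $\lceil p/2\rceil/N$. The aspect ratios stay bounded. So the final boxes $Q$ have diameter at most $C\delta$ and mass $p_Q/N$ with $m\le p_Q<2m$. Let $\mathcal X$ be the set of configurations with exactly $p_Q$ particles in each $Q$. By Stirling's formula,
\begin{equation}\label{strata}
\muN(\mathcal X)=N!\prod_Q\frac{(p_Q/N)^{p_Q}}{p_Q!}\ge\prod_Q\frac1{e\sqrt{p_Q}}\ge\exp\Big(-CN\frac{\log2m}m\Big).
\end{equation}
For $\x\in\mathcal X$, there is a map $\tau:\T^d\to\{x_1,\dots,x_N\}$ which pushes $\mu$ to the empirical measure and satisfies $|\tau(y)-y|\le C\delta$.

Let $W$ be the space of real trigonometric vector fields with frequencies $|k|\le2K$. Its dimension is at most $CK^d\le CNK\delta$. Let $r=C_1\delta$, with a constant $C_1\ge1$ chosen below, and let $\mathcal B=\{v\in W:\|v\|_\infty\le r\}$. For $v\in\mathcal B$, set $T_v(x)=x+v(x)/\mu(x)$. By Bernstein's inequality, $\|\nabla(v/\mu)\|_\infty\le CKr$, which is small. Thus $T_v$ is a diffeomorphism and $\mu(T_vx)\det\nabla T_v(x)\ge e^{-CKr}\mu(x)$. If $T_v$ acts on all the particles, a change of variables gives
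\begin{equation}\label{change}
Z_N\ge e^{-CNKr}\int_{\mathcal X}\frac1{|\mathcal B|}\int_{\mathcal B}e^{-H(T_v\x)}\,\d v\ \muN(\d\x).
\end{equation}
Fix $\x\in\mathcal X$ and let $\Delta_v(y)=T_v(\tau(y))-y$. Then
\begin{equation}\label{Delta}
|\Delta_v(y)|\le Cr,\qquad|\mu(y)\Delta_v(y)-v(y)|\le C\delta .
\end{equation}
We write $H=H_\le+H_>$, according to whether $|k|\le K$ or $|k|>K$ in \eqref{H}.

For $R\ge1$, let $\varsigma_R(x)=\sum_k\widehat\varsigma(k/R)e^{2\pi ik\cdot x}$. Here $\widehat\varsigma$ is a smooth, real, even function, equal to $1$ on the unit ball and supported in the ball of radius $2$. We have the standard bounds
\begin{equation}\label{kernel}
\int_{\T^d}\sup_{|h|\le t}\big(|\varsigma_R|+R^{-1}|\nabla\varsigma_R|\big)(z+h)\,\d z\le C(1+Rt)^d .
\end{equation}

\paragraph{Step 2: high frequencies.} Let $p$ be a trigonometric polynomial with frequencies $|k|\le R$ and $\|p\|_2=1$. We have
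\[
\frac1N\sum_jp(T_vx_j)-\int p\,\d\mu=\int\big(p(y+\Delta_v(y))-p(y)\big)\mu(\d y).
\]
Since $p=\varsigma_R*p$, it follows from \eqref{Delta}, \eqref{kernel} and the Cauchy--Schwarz inequality that this is at most $CRr$ if $Rr\le1$, and at most $C(Rr)^{d/2}$ otherwise. By duality, $\sum_{|k|\le R}|\rho_k(T_v\x)|^2\le CN^2\theta(Rr)$. By summing over dyadic shells,
\begin{equation}\label{high}
H_>(T_v\x)\le CN\sum_{j\ge0}\gamma_+(2^jK)\,\theta(2^jKr).
\end{equation}

\paragraph{Step 3: low frequencies.} Define $\mathcal T:\mathcal B\to W$ by
\[
\mathcal Tv(z)=v(z)+\int_{\T^d}\int_0^1\Big(\mu(y)\Delta_v(y)\,\varsigma_K\big(z-y-s\Delta_v(y)\big)-v(y)\,\varsigma_K(z-y)\Big)\d s\,\d y .
\]
For $0<|k|\le K$, the fundamental theorem of calculus gives $\rho_k(T_v\x)=-2\pi iN\,k\cdot\widehat{\mathcal Tv}(k)$. Therefore,
\[
H_\le(T_v\x)=q(\mathcal Tv),\qquad q(b)=2\pi^2N\sum_{0<|k|\le K}\gamma(|k|)\,|k\cdot\widehat b(k)|^2 .
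\]
By \eqref{Delta} and \eqref{kernel}, $\|\mathcal Tv-v\|_\infty\le C\delta+CKr^2$. This is at most $r/2$ if we first choose $C_1$ large and then $K\delta$ small. For each $b\in\frac12\mathcal B$, the map $v\mapsto b+v-\mathcal Tv$ sends $\mathcal B$ to itself. By Brouwer's theorem, $\mathcal T(\mathcal B)\supset\frac12\mathcal B$.

By \eqref{kernel} again, $\mathcal T$ is $C$--Lipschitz for the uniform norm, so its Jacobian is at most $C^{\dim W}$. The area formula implies that
\begin{equation}\label{area}
\frac1{|\mathcal B|}\int_{\mathcal B}e^{-H_\le(T_v\x)}\,\d v\ge e^{-CK^d}\,\E e^{-q(b)},
\end{equation}
where $b$ is uniform in $\frac12\mathcal B$.

Let $n=\#\{k:0<|k|\le K\}$. We write $q(b)=|Y|^2/2$, where the coordinates of $Y\in\R^n$ are multiples of the real and imaginary parts of the $k\cdot\widehat b(k)$. The sum of $Y$ and an independent standard Gaussian vector has an even log--concave density $\mathfrak p$, and $\E e^{-q(b)}=(2\pi)^{n/2}\mathfrak p(0)$. Now $\mathfrak p(0)=\max\mathfrak p$ is at least the exponential of minus the entropy of $\mathfrak p$, and the Gaussian law has the largest entropy for a given covariance. By Hadamard's inequality, this yields
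\[
\E e^{-q(b)}\ge e^{-n/2}\det(1+\operatorname{Cov}Y)^{-1/2}\ge e^{-n/2}\prod_{0<|k|\le K}\big(1+\gamma(|k|)a_k\big)^{-1/2},
\]
where $a_k=4\pi^2N\,\E|k\cdot\widehat b(k)|^2$. By Parseval's identity, $\sum_ka_k\le CN(Kr)^2$. Since $1+\gamma a\le(1+\gamma)e^a$, we obtain
\[
\E e^{-q(b)}\ge\exp(-F_K-CNK\delta).
\]
Together with \eqref{strata}, \eqref{change}, \eqref{high} and \eqref{area}, this proves Proposition~\ref{prop:lower}.\qed

\begin{remark}[Singular kernels]\label{rk:singular}
Suppose that we add to $H$ a repulsion $\sum_{i<j}h(x_i-x_j)$, where $0\le h(x)\le\bar h(|x|)$ and $\bar h$ is non--increasing. Then Theorem~\ref{thm:main} still holds with $\chi$ replaced by $\chi+N\int_{\R^d}\bar h(|x|)\d x$. Indeed, this term can be dropped in the upper bound. In the lower bound, $T_v$ contracts distances by a factor at most $2$ and, conditionally on $\mathcal X$, any two particles have a bounded joint density. So the new term is at most $CN^2\int\bar h$ for all $v\in\mathcal B$, on at least half of $\mathcal X$. If $\gamma(1)<1$, Jensen's inequality applies as before.
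\end{remark}

\section{Local fluctuations}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
We may assume that $\chi\le c$, and we use the coupling of Theorem~\ref{thm:main}. An index $j$ with $x_j\ne y_j$ affects the local process in $A$ only for a set of points $E$ of measure at most $2|A|/N$. Hence the probability that the two local processes differ in $A$, averaged over $E$, is at most $2|A|\,\E\mathrm D(\x,\y)/N$. For the independent points $\y$, the local process in $A$ is within $C_AN^{-1/d}$ of $\Pi_{\mu(E)}$ in total variation, because $\mu$ is $C^1$. The last claim follows from translation invariance.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stealthy}]
We have $\chi\le n/N$ for all $\beta$, and $F_\infty=\frac n2\log\beta+O(1)$ as $\beta\to\infty$. So the first claim follows from Theorem~\ref{thm:main}(i). In particular $Z_N$ decays only polynomially in $\beta$, whereas the set $\{H/\beta\ge\epsilon\}$ has weight at most $e^{-\beta\epsilon}$. Thus every limit point is carried by $\{H=0\}$. The couplings of Theorem~\ref{thm:main}(ii) form a tight family and $\mathrm D$ is lower semicontinuous, so the bound passes to the limit. The proof of Corollary~\ref{cor:local} then applies without change.
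\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
For fixed $\epsilon>0$ and large $N$, the decay condition implies that $\chi\le C_a\epsilon^d(1+\gamma(\epsilon N^{1/d}))$. So (c) implies (b), and (b) implies (a) by Corollary~\ref{cor:local}.

Suppose that (c) fails. Then $\gamma(\epsilon N^{1/d})$ is bounded from below along a subsequence, for some $\epsilon>0$. By the decay condition, we can decrease $\epsilon$ so that $K=\epsilon N^{1/d}$ satisfies $\gamma(K)\ge1$, as well as the smallness conditions of Propositions~\ref{prop:upper} and~\ref{prop:lower} with $m=1$. From now on, the constants may depend on $\epsilon$ and $a$. Since $\gamma(2^jK)\le2^{-j(d+a)}\gamma(K)$, these propositions give
\[
Z_N\ge e^{-F_K-CN\gamma(K)}\qquad\text{and}\qquad\int e^{-H/2}\,\d\x\le e^{-F_K+CN}.
\]
Hence $\E_Ne^{H/2}\le e^{CN\gamma(K)}$, and $\E_NH\le CN\gamma(K)$ by Jensen's inequality. For fixed $\eta\in(0,1)$ and large $N$ in the subsequence, it follows that
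\[
\sum_{0<|k|\le\eta K}\E_N|\rho_k|^2\le\frac{2N\,\E_NH}{\gamma(\eta K)}\le CN^2\eta^{d+a}.
\]
Let $f$ be a real Schwartz function such that $|\widehat f|\le\1_{\{|\xi|\le\eta\epsilon\}}$ and $\int f^2\ge c\eta^d$. The process $\Xi_N^0$ is stationary with intensity $1$, and
\[
\E_N\Big(\int f\,\d\Xi_N^0-\int f\,\d x\Big)^2=\frac1{N^2}\sum_{k\ne0}\big|\widehat f(k/N^{1/d})\big|^2\,\E_N|\rho_k|^2\le C\eta^{d+a}.
\]
If (a) holds, then $\int f\,\d\Xi_N^0$ converges in distribution to $\int f\,\d\Pi_1$, because the tail of $f$ has a uniformly small contribution in $L^1$. By Fatou's lemma, $c\eta^d\le\int f^2\le C\eta^{d+a}$. This is a contradiction for small $\eta$.
\end{proof}

\section{Proof of Proposition~\ref{prop:counter}}

Let $K$ be a large integer, $m=2K+1$, $N=2\lceil K^{3/2}\rceil$ and $\beta=100^K$. We take $\widehat g(k)=1$ if $k_1=\pm1$ and $|k_2|\le K$, and $\widehat g(k)=0$ otherwise. There are $2m=o(N)$ non--zero coefficients. Write $x_j=(s_j,t_j)$. Let $\psi(t)=\sum_{|l|\le K}a_le^{2\pi ilt}$, where the $a_l$ are independent complex Gaussian variables with $\E|a_l|^2=4\beta$. Then
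\[
e^{-H}=\E\exp\Big(i\sum_j\operatorname{Re}\big(e^{2\pi is_j}\psi(t_j)\big)\Big).
\]
By integrating over the $s_j$, the weight of $(t_1,\dots,t_N)$ is $w=\E\prod_jJ_0(|\psi(t_j)|)$, where $J_0$ is the Bessel function.

\paragraph{Confined configurations.} Let $I=\{t:|e^{2\pi it}-1|\le1/100\}$. Since $N$ is even,
\[
Z_N\ge\int_{I^N}w=\E\Big(\int_IJ_0(|\psi|)\Big)^N\ge c^N\,\P\Big[\sup_I|\psi|\le1\Big].
\]
Let $z=e^{2\pi it}$ and let $U$ be the space of functions $p=z^{-K}(z-1)^Kq(z)$ with $\deg q\le K$. The supremum of $|q|$ on the unit circle is at most $2^K$ times the Mahler measure of $q$. This measure is also that of $p$, so it is at most $\|p\|_2$. Hence $\sup_I|p|\le50^{-K}\|p\|_2$ on $U$. It follows that the projection of $\psi$ on $U$ is at most $1/2$ on $I$, with probability at least $1/2$. The orthogonal component is independent and has complex dimension $K$. It is at most $1/2$ everywhere with probability at least $(C\beta K^2)^{-K}$. Thus
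\begin{equation}\label{confined}
Z_N\ge c^N(C\beta K^2)^{-K}.
\end{equation}

\paragraph{Spread configurations.} Consider the $m$ intervals $I_l=\{|t-l/m|\le1/(10m)\}$. Suppose that $m'\ge3m/4$ of them contain at least five of the $t_j$. We keep five points in each of these intervals and use $|J_0(r)|\le\min(1,r^{-1/2})$. By H\"older's inequality,
\[
w\le\max\ \E\prod_l\min\big(1,|\psi(t'_l)|^{-5/2}\big),
\]
where the product runs over these $m'$ intervals and the maximum is over $t'_l\in I_l$. By a Taylor expansion, the matrix $(m^{-1/2}e^{2\pi ikt'_l})_{l,k}$ is within $e^{\pi/10}-1<1/2$, in operator norm, of the corresponding rows of the unitary Fourier matrix. So the covariance of $(\psi(t'_l))_l$ is at least $\beta$ times the identity. As $\min(1,|z|^{-5/2})$ is integrable on $\mathbb C$, we obtain $w\le(C/\beta)^{m'}\le(C/\beta)^{3K/2}$.

By \eqref{confined}, such configurations have probability at most $C^N(CK^2)^K\beta^{-K/2}$, which tends to $0$. Hence, with high probability under $\P_N$, at least $m/4$ of the intervals contain at most four of the $t_j$. For independent points, with high probability, every interval contains at least $N/(10m)$ of them. So under any coupling, $\mathrm D(\x,\y)\ge N/40-m$ with high probability. This proves Proposition~\ref{prop:counter}.\qed

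\appendix
\section{Appendix: local growth of trigonometric polynomials}

We use the following theorem of Arestov \cite{Are}. If $\Phi:\R\to\R$ is convex and non--decreasing, and $T$ is a complex trigonometric polynomial of order $n$, then
\begin{equation}\label{arestov}
\int_0^{2\pi}\Phi(\log|T'(t)|)\,\d t\le\int_0^{2\pi}\Phi\big(\log(n|T(t)|)\big)\,\d t .
\end{equation}
We denote by $\langle\cdot\rangle$ the mean of a periodic function.

\begin{lemma}\label{lem:1d}
For every $R>0$, there is a constant $D=D(R)$ with the following property. Let $p$ be a real periodic trigonometric polynomial on $\R$ with angular frequencies in $[-1,1]$. Let $u=\log|p|$ and
\[
\mathcal E=\Big\{x\in\R:\sup_{z\in\mathbb C,\,|z|\le R}|p(x+z)|>D|p(x)|\Big\}.
\]
Then $\langle\1_{\mathcal E}\,\Theta(u)\rangle\le\frac18\langle1+\Theta(u)\rangle$ for every admissible function $\Theta$.
\end{lemma}

\begin{proof}
We may assume that $p$ is not constant. If $2\pi L$ is a period, then
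\[
p(x)=\mathrm{const}\prod_{j=1}^{2m}\sin\frac{x-z_j}{2L}\qquad\text{with }m\le L .
\]
Let $\mathcal Z\subset\mathbb C$ be the set of all zeros of $p$, counted with multiplicity. By Hadamard's factorization and the inequality $|(1-w)e^w|\le e^{|w|^2/2}$,
\begin{equation}\label{hadamard}
\log\frac{|p(x+z)|}{|p(x)|}\le|z|\,\frac{|p'(x)|}{|p(x)|}+\frac{|z|^2}2\sum_{\zeta\in\mathcal Z}\frac1{|x-\zeta|^2}.
\end{equation}
We bound the two terms in turn. Let $\Phi$ be the primitive of $\Theta$ which vanishes on $(-\infty,0]$. It is convex and non--decreasing.

Let $P(x)=\frac1{\pi(1+x^2)}$ and $A_1=m/L+P*u-u$. If $\operatorname{Im}\zeta\le0$, the convolution of $P$ with $\log|\sin\frac{x-\zeta}{2L}|$ is $\log|\sin\frac{x+i-\zeta}{2L}|-\frac1{2L}$. On the real line, replacing $\zeta$ by $\bar\zeta$ does not change the modulus of the sine. By the product formula for the sine, we obtain
\[
A_1(x)=\frac12\sum_{\zeta\in\mathcal Z}\log\frac{(x-\operatorname{Re}\zeta)^2+(1+|\operatorname{Im}\zeta|)^2}{|x-\zeta|^2}\ge\frac12\log\Big(1+\sum_{\zeta\in\mathcal Z}\frac1{|x-\zeta|^2}\Big).
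\]
By convexity, $\Theta(u)(P*u-u)\le P*\Phi(u)-\Phi(u)$, and the right-hand side has mean zero. Hence $\langle\Theta(u)A_1\rangle\le\langle\Theta(u)\rangle$.

Let $A_2=\frac12\log(1+(p'/p)^2)$. The polynomial $T(t)=e^{imt}p(Lt)$ has order $2m$. Since $p$ is real, $|T'(t)|^2=(m^2p^2+L^2p'^2)(Lt)\ge m^2(p^2+p'^2)(Lt)$. We apply \eqref{arestov} to $\Phi(\cdot-\log m)$ and get $\langle\Phi(u+A_2)\rangle\le\langle\Phi(u+\log2)\rangle$. By convexity,
\[
\langle\Theta(u)A_2\rangle\le\langle\Phi(u+A_2)-\Phi(u)\rangle\le\langle\Phi(u+\log2)-\Phi(u)\rangle\le\langle1+\Theta(u)\rangle .
\]

Both $A_1$ and $A_2$ are non--negative. By Markov's inequality,
\[
\big\langle\1_{\{A_1+A_2>16\}}\Theta(u)\big\rangle\le\tfrac18\langle1+\Theta(u)\rangle .
\]
At any point where $A_1+A_2\le16$, the right-hand side of \eqref{hadamard} is at most $Re^{16}+R^2e^{32}$ for $|z|\le R$. So we can take $D=\exp(Re^{16}+R^2e^{32})$.
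\end{proof}

\begin{thebibliography}{99}
\bibitem{Are} V.~V. Arestov. On integral inequalities for trigonometric polynomials and their derivatives. \emph{Math. USSR-Izv.} 18 (1982), 1--17.
\bibitem{BP} F. Benaych-Georges and S. P\'ech\'e. Poisson statistics for matrix ensembles at large temperature. \emph{J. Stat. Phys.} 161 (2015).
\bibitem{Bj} M. Bj\"orklund. Stealthy point processes and lattice induction. arXiv:2607.25616.
\bibitem{BRV} A. Bondarenko, D. Radchenko and M. Viazovska. Optimal asymptotic bounds for spherical designs. \emph{Ann. of Math.} 178 (2013).
\bibitem{BL} J. Boursier and T. Lebl\'e. Existence of a fluid phase for the two-dimensional one-component plasma. arXiv:2611.17174.
\bibitem{BG} Yu. Brudnyi and M. Ganzburg. On an extremal problem for polynomials in $n$ variables. \emph{Math. USSR-Izv.} 7 (1973).
\bibitem{DF} H. Donnelly and C. Fefferman. Nodal sets of eigenfunctions on Riemannian manifolds. \emph{Invent. Math.} 93 (1988).
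\bibitem{GL} S. Ghosh and J.~L. Lebowitz. Generalized stealthy hyperuniform processes: maximal rigidity and the bounded holes conjecture. \emph{Comm. Math. Phys.} 363 (2018).
\bibitem{IM} A. Ikeda and K. Miyazaki. Thermodynamics and structural properties of the high density Gaussian core model. arXiv:1104.3426.
\bibitem{Kov} O. Kovrijkine. Some results related to the Logvinenko--Sereda theorem. \emph{Proc. Amer. Math. Soc.} 129 (2001).
\bibitem{KLP} G. Kuperberg, S. Lovett and R. Peled. Probabilistic existence of regular combinatorial structures. \emph{Geom. Funct. Anal.} 27 (2017).
\bibitem{Lam} G. Lambert. Poisson statistics for Gibbs measures at high temperature. arXiv:1912.10261.
\bibitem{LLWL} A. Lang, C.~N. Likos, M. Watzlawek and H. L\"owen. Fluid and solid phases of the Gaussian core model. \emph{J. Phys.: Condens. Matter} 12 (2000).
\bibitem{Lev} B.~Ya. Levin. \emph{Distribution of Zeros of Entire Functions}. Amer. Math. Soc., 1964.
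\bibitem{LBH} A.~A. Louis, P.~G. Bolhuis and J.-P. Hansen. Mean-field fluid behavior of the Gaussian core model. \emph{Phys. Rev. E} 62 (2000).
\bibitem{Mar} F. Martelli. Existence and uniqueness of nearest stealthy hyperuniform configurations from random initial conditions. arXiv:2609.22365.
\bibitem{NT} F. Nakano and K.~D. Trinh. Poisson statistics for beta ensembles on the real line at high temperature. \emph{J. Stat. Phys.} 179 (2020).
\bibitem{PPT1} D. Padilla-Garza, L. Peilen and E. Thoma. Emergence of a Poisson process in weakly interacting particle systems. arXiv:2405.02625.
\bibitem{PPT2} D. Padilla-Garza, L. Peilen and E. Thoma. Poisson statistics for Coulomb gases at intermediate temperature regimes. arXiv:2507.08198.
\bibitem{Sti} F.~H. Stillinger. Phase transitions in the Gaussian core system. \emph{J. Chem. Phys.} 65 (1976).
\bibitem{Suto} A. S\"ut\H{o}. Crystalline ground states for classical particles. \emph{Phys. Rev. Lett.} 95 (2005), 265501.
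\bibitem{TZS} S. Torquato, G. Zhang and F.~H. Stillinger. Ensemble theory for stealthy hyperuniform disordered ground states. \emph{Phys. Rev. X} 5 (2015), 021020.
\bibitem{Vil} C. Villani. \emph{Topics in Optimal Transportation}. Amer. Math. Soc., 2003.
\bibitem{ZST} G. Zhang, F.~H. Stillinger and S. Torquato. Can exotic disordered ``stealthy'' particle configurations tolerate arbitrarily large holes? \emph{Soft Matter} 13 (2017).
\end{thebibliography}

\end{document}
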